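\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\h}{H}
\newcommand{\bd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sd}{\mathcal{S}^\dagger}
\newcommand{\Td}{\mathcal{T}^\dagger}
\newcommand{\Sc}{\mathcal{S}^\dagger_{\mathrm{conn}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Contractibility of the complex of hypersurfaces]{The complex of hypersurfaces in a homology class is contractible}
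\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact oriented smooth $n$-manifold and let $\phi\in\h_{n-1}(M,\bd M)$. The hypersurfaces representing $\phi$ are the vertices of a simplicial complex $\Sd(M,\phi)$ recording disjointness, which Herrmann and Quintanilha showed to be connected and simply connected.

We prove that $\Sd(M,\phi)$ is contractible. So is its subcomplex of connected hypersurfaces, when $M$ is connected, $n\ge3$ and $\phi$ is primitive. For $n=3$, and with no irreducibility assumption, we prove contractibility of the complex of Thurston norm-realizing surfaces, and of every non-empty subcomplex defined by an upper bound on $\chi_-$.

We also answer a question of Herrmann and Quintanilha about isotopic hypersurfaces. It follows that the complex of isotopy classes is simply connected in all dimensions. We show that it is contractible for $n=2$, as is its norm-realizing version for irreducible and boundary-irreducible $3$-manifolds. Lastly, finite symmetry groups have contractible fixed-point sets in $\Sd(M,\phi)$.
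\end{abstract}
\maketitle

\section{Introduction}

\subsection{Contracting families of homologous hypersurfaces}

Let $M$ be a compact oriented smooth manifold of dimension $n\geq1$. In this article a \textbf{hypersurface} is a compact oriented smooth codimension-$1$ submanifold $S\subset M$, transverse to $\bd M$, with $S\cap\bd M=\bd S$. It may be disconnected or empty. Isotopies are always smooth isotopies through hypersurfaces.

For a class $\phi\in\h_{n-1}(M,\bd M)$, Herrmann and Quintanilha \cite{HQ} defined a simplicial complex $\Sd(M,\phi)$. Its vertices are the hypersurfaces representing $\phi$, and its simplices are the finite sets of pairwise disjoint ones. Their main theorems say that $\Sd(M,\phi)$ is connected and simply connected \cite[Theorems 1.1 and 1.2]{HQ}. Connectedness has since been used to relate homologous hypersurfaces by embedded cobordisms \cite{FHMQZ}. We determine the whole homotopy type.

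\begin{thm}[Contractibility of $\Sd(M,\phi)$]\label{thm:A}
For every compact oriented smooth $n$-manifold $M$ and every $\phi\in\h_{n-1}(M,\bd M)$, the complex $\Sd(M,\phi)$ is contractible.
\end{thm}

Cut-and-paste constructions tend to create new components. From dimension $3$ on, the contraction can nevertheless be carried out within the full subcomplex $\Sc(M,\phi)$ spanned by the connected hypersurfaces.

\begin{thm}[Connected hypersurfaces]\label{thm:B}
If $M$ is connected, $n\ge3$ and $\phi$ is primitive, then $\Sc(M,\phi)$ is contractible.
\end{thm}

A non-zero class that is not primitive has no connected representative. The assumption $n\geq 3$ is also needed: on a closed surface of genus $2$, disjoint homologous non-separating curves are isotopic, so $\Sc(M,\phi)$ is disconnected.

\subsection{Averaging maps to the circle}

The proofs in \cite{HQ} reduce numbers of intersections by oriented surgery, and already for $2$-simplices this takes a delicate count. We instead turn each hypersurface into a map $M\to\Sph^1$. Homotopic maps to the circle can be averaged, so a finite subcomplex $P$ gives a family of maps parametrized by the cone on $P$. We subdivide the cone finely and choose a regular level set at each vertex. If the levels are fixed before the subdivision is, adjacent vertices can be made to receive disjoint hypersurfaces. For Theorem~\ref{thm:A}, the given hypersurfaces need not even be in general position.

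This procedure uses only \emph{one} level set of each map (Proposition~\ref{prop:criterion}). It therefore applies to subcomplexes, as soon as every map in the family has at least one level set of the desired kind.

Describing weighted cycles by maps to the circle is an idea familiar from Hatcher's cyclic cycle complex \cite{Ha08}. Choosing regular values locally in a parameter space is a standard device in the theory of cobordism categories \cite{GMTW}.

\subsection{Earlier contractibility results}

In low dimensions, several complexes of \emph{isotopy classes} are known to be contractible. On surfaces, these include the complex of cycles of Bestvina, Bux and Margalit \cite{BBM}, Hatcher's complex for a given class \cite{Ha08}, and Schultens' Kakimizu complex of a surface \cite{Sc}. For the complex of connected homologous curves in genus $g$, Minahan proved $(g-3)$-acyclicity \cite{Mi}.

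In dimension $3$, Przytycki and Schultens proved that the Kakimizu complex of norm-minimizing spanning surfaces is contractible \cite{PS}. In their setting the boundary curves are prescribed, and for disconnected surfaces adjacency is a stronger condition than disjointness; see \cite[Section 2]{Ba}. A recent preprint of Pan, You, Zhou and Chen establishes contractibility for the complex of incompressible Seifert surfaces of a knot and for its truncations by genus \cite{PYZC}.

For complexes whose vertices are actual submanifolds, Dickmann, Himes, Nolte and Shapiro showed that the fine curve complex of a surface is homotopy equivalent to the curve complex, and that the fine arc complex is contractible \cite{DHNS}. To our knowledge, nothing beyond simple connectedness was known for $\Sd(M,\phi)$.

\subsection{Further results}

For $n=3$, let $\Sd_k(M,\phi)$ be the full subcomplex spanned by the surfaces with $\chi_-\le k$, and let $\Td(M,\phi)$ be the one spanned by the Thurston norm-realizing surfaces (Definition~\ref{dfn:norm}). The latter was known to be connected when $M$ is irreducible and boundary-irreducible \cite[Theorem 1.3]{HQ}.

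\begin{thm}[Surfaces of bounded complexity]\label{thm:C}
Let $M$ be any compact oriented smooth $3$-manifold and let $\phi\in\h_2(M,\bd M)$. Then $\Td(M,\phi)$ is contractible, and so is $\Sd_k(M,\phi)$ for every $k\ge\|\phi\|$.
\end{thm}

Let $\cS(M,\phi)$ and $\cT(M,\phi)$ be the corresponding complexes of isotopy classes, in which a finite set of classes is a simplex if it has pairwise disjoint representatives. In \cite[Theorem 1.4]{HQ} they are shown to be connected, and $\cS(M,\phi)$ is shown to be simply connected for $n=2$. Simple connectedness in higher dimensions is left open there.

\begin{thm}[Isotopy classes]\label{thm:D}
Let $M$ and $\phi$ be as in Theorem~\ref{thm:A}.
\begin{itemize}
\item The complex $\cS(M,\phi)$ is simply connected for every $n$ (Corollary~\ref{cor:simply}).
\item If $n=2$, then $\cS(M,\phi)$ is contractible (Theorem~\ref{thm:lowdim}).
\item If $n=3$ and $M$ is irreducible and boundary-irreducible, then $\cT(M,\phi)$ is contractible (Theorem~\ref{thm:lowdim}).
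\end{itemize}
\end{thm}

The first item comes from a positive answer to \cite[Question 6.10]{HQ}. We do not decide whether $\cS(M,\phi)$ is contractible for $n\ge3$.

\subsection{Outline}

Section~\ref{sec:levels} sets up the passage between hypersurfaces and maps to the circle. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:main}, \ref{sec:conn} and \ref{sec:three}, where they appear as Theorems \ref{thm:main}, \ref{thm:conn} and \ref{thm:three}. Section~\ref{sec:isotopy} deals with isotopy classes. Section~\ref{sec:sym} applies the method to finite group actions.

\section{Level sets of circle-valued maps}\label{sec:levels}

We fix $M$ and $\phi$, and write $\alpha\in\h^1(M)=\operatorname{Hom}(\h_1(M),\ZZ)$ for the Poincar\'e dual of $\phi$. Orientations of hypersurfaces are identified with co-orientations, so that $S$ represents $\phi$ exactly when algebraic intersection with $S$ is the homomorphism $\alpha$.

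For a set $\cV$ of vertices of $\Sd(M,\phi)$, we denote by $\Sd[\cV]$ the full subcomplex it spans. We call $\cV$ \textbf{saturated} if it is a union of isotopy classes.

Put $\Sph^1=\RR/\ZZ$ and fix a smooth map $f_0\colon M\to\Sph^1$ classifying $\alpha$. The smooth maps classifying $\alpha$ are precisely the maps
\[f_u:=f_0+u,\qquad u\in C^\infty(M):=C^\infty(M,\RR).\]
Note that the $1$-form $df_u=df_0+du$ depends affinely on $u$.

\begin{dfn}
A value $\theta\in\Sph^1$ is \textbf{regular} for $u$ if it is a regular value of both $f_u$ and $f_u|_{\bd M}$. The hypersurface $L(u,\theta):=f_u^{-1}(\theta)$, co-oriented by $df_u$, is then called a \textbf{regular level} of $u$.
\end{dfn}

Regular levels represent $\phi$. By Sard's theorem, almost every $\theta$ is regular for a given $u$.

\begin{lem}[Stability of levels]\label{lem:stable}
If $\cV$ is saturated, then the pairs $(u,\theta)$ such that $\theta$ is regular for $u$ and $L(u,\theta)\in\cV$ form an open subset of $C^\infty(M)\times\Sph^1$.
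\end{lem}

\begin{proof}
Regularity is an open condition, because $M$ is compact. A regular pair is therefore joined to every nearby pair by a segment $(u_t,\theta_t)$ of regular pairs. The coordinate $t$ is a submersion on the compact manifold $\{(p,t)\in M\times[0,1]\mid f_{u_t}(p)=\theta_t\}$, and also on its intersection with $\bd M\times[0,1]$. By Ehresmann's theorem, the $L(u_t,\theta_t)$ form an isotopy.
\end{proof}

For the opposite direction, fix a smooth function $\beta\colon\RR\to[0,1]$ with $\beta=0$ on $(-\infty,1]$, $\beta=1$ on $[2,\infty)$ and $\beta'>0$ on $(1,2)$. Let $S$ represent $\phi$. Choose a bicollar $S\times[-1,1]\subset M$ meeting $\bd M$ in $\bd S\times[-1,1]$, whose second coordinate $s$ increases along the co-orientation.

For $0<\eps<\frac12$, consider the map $M\to\Sph^1$ equal to $\beta(s/\eps)$ on the bicollar and to $0$ elsewhere. It is smooth, and it has a parallel copy of $S$ as a regular preimage. Hence it equals $f_{u_S}$ for some $u_S\in C^\infty(M)$. We call $u_S$ a \textbf{step function} for $S$, and $\{\eps\le s\le2\eps\}$ its \textbf{band}. The form $df_{u_S}$ is non-zero exactly where $\eps<s<2\eps$. In particular, it vanishes at all points of $S$.

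\begin{dfn}
A \textbf{labelling} of a finite simplicial complex $P$ assigns to each vertex $v$ a hypersurface $S_v$ representing $\phi$, so that adjacent vertices get disjoint hypersurfaces. We regard it as a simplicial map $P\to\Sd(M,\phi)$.

Given a labelling, choose step functions $u_v:=u_{S_v}$ with $\eps$ so small that the sets $S_v\times[0,2\eps]$ are disjoint for adjacent vertices. The associated \textbf{standard family} is
\[U\colon|P|\to C^\infty(M),\qquad U\Bigl(\sum_v t_v\,v\Bigr)=\sum_v t_v\,u_v.\]
\end{dfn}

The inclusion of a finite subcomplex of $\Sd(M,\phi)$ is a labelling. For every simplex $\sigma$ of $P$, a standard family satisfies
\begin{equation}\label{eq:crit}
df_{U(x)}\text{ vanishes at all points of }S_v,\quad\text{for all }x\in|\sigma|\text{ and }v\in\sigma.
\end{equation}

Level sets may have unwanted components, and the next lemma lets us ignore them.

\begin{lem}[Discarding components]\label{lem:discard}
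Let $\cW\subseteq\cV$ be sets of vertices such that every $S\in\cV$ has a union of components belonging to $\cW$. If $\Sd[\cV]$ is contractible, then so is $\Sd[\cW]$.
\end{lem}

\begin{proof}
Choose such a union $r(S)\subseteq S$ for each $S\in\cV$, with $r(S)=S$ when $S\in\cW$. Subsets of disjoint sets are disjoint, so $r$ is a simplicial retraction onto $\Sd[\cW]$.
\end{proof}

\section{The complex $\Sd(M,\phi)$ is contractible}\label{sec:main}

\begin{thm}[Contractibility of $\Sd(M,\phi)$]\label{thm:main}
The complex $\Sd(M,\phi)$ is contractible for all $M$ and $\phi$.
\end{thm}

By compactness of spheres and Whitehead's theorem, a non-empty simplicial complex is contractible if the inclusion of each non-empty finite subcomplex is null-homotopic. Our null-homotopies come from the following criterion, in which $CP$ is the simplicial cone on $P$.

\begin{prop}[From functions to simplices]\label{prop:criterion}
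Let $\cV$ be saturated and let $g\colon P\to\Sd[\cV]$, $v\mapsto S_v$, be a labelling. Suppose there is a continuous map $U\colon|CP|\to C^\infty(M)$ such that
\begin{itemize}
\item condition \eqref{eq:crit} holds for all simplices $\sigma$ of $P$, and
\item for every $x\in|CP|$, some regular level of $U(x)$ belongs to $\cV$.
\end{itemize}
Then $g$ is null-homotopic in $\Sd[\cV]$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:stable} and compactness, there are open sets $O_1,\dots,O_r$ covering $|CP|$ and non-empty open arcs $I_1,\dots,I_r\subset\Sph^1$ such that $L(U(x),\theta)$ is a regular level in $\cV$ for all $(x,\theta)\in O_j\times I_j$. Choose pairwise distinct points
\[\theta_{j,d}\in I_j,\qquad 1\le j\le r,\quad 0\le d\le\dim CP,\]
and let $\delta>0$ be the least distance between two of them.

The map $U$ is uniformly continuous for the supremum norm. So there is a subdivision $K$ of $CP$ such that $\|U(x)-U(y)\|_\infty<\delta$ whenever $x$ and $y$ lie in a common simplex of $K$. Let $K'$ be the barycentric subdivision of $K$. Each vertex $x$ of $K'$ is the barycentre of a simplex of $K$, whose dimension we call $d(x)$. Choose $j(x)$ with $x\in O_{j(x)}$, and put
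\[\theta_x:=\theta_{j(x),d(x)},\qquad\Lambda(x):=L(U(x),\theta_x)\in\cV.\]

Let $x,y$ be adjacent in $K'$. Then $d(x)\ne d(y)$, so $\theta_x$ and $\theta_y$ are at distance at least $\delta$. A point $p\in\Lambda(x)\cap\Lambda(y)$ would satisfy
\[\theta_x-\theta_y=U(x)(p)-U(y)(p)\quad\text{in }\RR/\ZZ,\]
which is impossible because $\|U(x)-U(y)\|_\infty<\delta$. Hence $\Lambda$ is a simplicial map $K'\to\Sd[\cV]$.

It remains to compare $\Lambda$ with $g$ on $|P|$. Let $\tau$ be a simplex of $K'$ lying in $|\sigma|$, where $\sigma$ is a simplex of $P$. For $x\in\tau$ and $v\in\sigma$, the form $df_{U(x)}$ vanishes nowhere on $\Lambda(x)$, and by \eqref{eq:crit} it vanishes everywhere on $S_v$. So $\Lambda(x)\cap S_v=\emptyset$, and $\Lambda(\tau)\cup g(\sigma)$ is a simplex of $\Sd[\cV]$.

Thus $g$ and $\Lambda$ send each point of $|P|$ into a common simplex, and linear interpolation is a homotopy between them. Since $\Lambda$ is defined on the whole cone, $g$ is null-homotopic.
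\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The complex is non-empty, since regular levels exist. Given a finite subcomplex $P$, extend a standard family affinely over $CP$ by sending the cone point to $0$. By Sard's theorem, Proposition~\ref{prop:criterion} applies with $\cV$ the set of all vertices.
\end{proof}

\section{Connected hypersurfaces}\label{sec:conn}

In this section $M$ is connected, $n\ge3$, and $\phi$ is primitive, which means that $\alpha\colon\h_1(M)\to\ZZ$ is onto. The existence of a connected representative of a primitive class goes back to Meeks and Patrusky \cite{MP}.

\begin{thm}[Contractibility of $\Sc(M,\phi)$]\label{thm:conn}
Under these assumptions, $\Sc(M,\phi)$ is contractible.
\end{thm}

Let $\cV$ be the saturated set of vertices of $\Sd(M,\phi)$ having a component that represents $\phi$ by itself. By Lemma~\ref{lem:discard}, it suffices to contract $\Sd[\cV]$. We will force levels into $\cV$ by prescribing functions along finitely many circles.

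\begin{dfn}
A \textbf{test link} is a union $\Gamma$ of disjoint oriented embedded circles $\gamma_0,\dots,\gamma_b$ in the interior of $M$ whose classes generate $\h_1(M)$, with $\alpha(\gamma_0)=1$ and $\alpha(\gamma_j)=0$ for $j\ge1$. A function $u$ is \textbf{adapted} to $\Gamma$ if $f_u|_{\gamma_0}$ has non-negative derivative and $f_u|_{\gamma_j}$ is constant for each $j\ge1$.
\end{dfn}

Being adapted is a convex condition, and it depends only on $u|_\Gamma$. Test links exist, because $\h_1(M)\cong\ZZ\oplus\ker\alpha$ and $n\ge3$. Each test link has an adapted function: the degrees of the maps $f_0|_{\gamma_j}$ allow us to define one on $\Gamma$, and any smooth extension to $M$ will do.

\begin{lem}[Levels of adapted functions]\label{lem:adapted}
If $u$ is adapted to a test link, then some regular level of $u$ belongs to $\cV$.
\end{lem}

\begin{proof}
Choose $\theta$ regular for $u$ and for $f_u|_{\gamma_0}$, and different from the constants $f_u(\gamma_j)$, $j\ge1$. Then $L(u,\theta)$ misses $\gamma_1,\dots,\gamma_b$. All its intersections with $\gamma_0$ are positive, so there is exactly one. The component containing that point has intersection number $\alpha(\gamma_j)$ with every $\gamma_j$. As these circles generate $\h_1(M)$, this component represents $\phi$.
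\end{proof}

\begin{lem}[A test link for each simplex]\label{lem:testlink}
Let $S_0,\dots,S_m$ be connected hypersurfaces representing $\phi$, with step functions $u_0,\dots,u_m$ whose bands $B_0,\dots,B_m$ are disjoint. Then all the $u_i$ are adapted to a common test link.
\end{lem}

\begin{proof}
Put $Y=M\setminus\bigcup_iB_i$. Consider the connected graph with a vertex for each component of $Y$ and an edge for each band, directed by the co-orientation. Closed edge paths are realized by loops in $M$, and every loop in $M$ determines a closed edge path. The signed number of passages through any one edge is the value of $\alpha$ on the loop.

Since $\alpha\ne0$, the graph is not a tree, so it contains an embedded cycle. After a choice of direction, this cycle has signed count $1$ on some edge, and hence on every edge. We obtain a loop $\gamma_0$ that crosses each band once, positively, along a segment $\{p\}\times[\eps,2\eps]$.

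In the exact sequence
\[\h_1(Y)\to\h_1(M)\to\h_1(M,Y)\cong\ZZ^{m+1},\]
the second map is $(\alpha,\dots,\alpha)$. So $\ker\alpha$ is generated by finitely many loops $\gamma_1,\dots,\gamma_b$ in $Y$. Since $n\ge3$, general position makes $\gamma_0,\dots,\gamma_b$ into a test link with the same properties. Each $df_{u_i}$ vanishes outside $B_i$ and is non-negative along $\gamma_0$, so $u_i$ is adapted to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Lemma~\ref{lem:adapted} shows that $\cV$ is non-empty. Let $P$ be a finite subcomplex of $\Sd[\cV]$. For each vertex $v$ of $P$, take a component of the hypersurface $v$ that represents $\phi$, and let $S_v$ be a parallel copy of it. Choose the copy so close that it is disjoint from $v$ and from all neighbours of $v$ in $P$, and that $(S_v)$ is a labelling $g$. For each simplex $\sigma$ of $P$, the set $\sigma\cup g(\sigma)$ is a simplex. So the inclusion of $P$ is homotopic to $g$ in $\Sd[\cV]$.

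Let $U$ be a standard family for $g$. By Lemma~\ref{lem:testlink} and convexity, each simplex $\sigma$ of $P$ has a test link $\Gamma_\sigma$ to which $U(x)$ is adapted for all $x\in|\sigma|$. Since $n\ge3$, there is a further test link $\Gamma_*$ disjoint from all the $\Gamma_\sigma$. Let $u_*$ be adapted to $\Gamma_*$, and let $\eta\in C^\infty(M)$ equal $1$ on $\Gamma_*$ and $0$ on all the $\Gamma_\sigma$. Put
\[U'(x):=(1-\eta)\,U(x)+\eta\,u_*,\qquad x\in|P|.\]

For $x\in|\sigma|$, every function on the segment from $U(x)$ to $U'(x)$ agrees with $U(x)$ on $\Gamma_\sigma$. Every function on the segment from $U'(x)$ to $u_*$ agrees with $u_*$ on $\Gamma_*$. Following these two segments extends $U$ continuously over $|CP|$, and each value of the extension is adapted to some test link. By Lemma~\ref{lem:adapted} and Proposition~\ref{prop:criterion}, $g$ is null-homotopic. So $\Sd[\cV]$ is contractible, and Lemma~\ref{lem:discard} finishes the proof.
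\end{proof}

\section{Surfaces of bounded complexity in 3-manifolds}\label{sec:three}

Now let $M$ be an arbitrary compact oriented smooth $3$-manifold. Two surfaces are called \textbf{transverse} if they are transverse in $M$ and their boundaries are transverse in $\bd M$.

\begin{dfn}\label{dfn:norm}
For a surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi(C)\}$ over its components $C$. The \textbf{Thurston norm} $\|\phi\|$ is the minimum of $\chi_-$ over the representatives of $\phi$. As in \cite{HQ}, a representative $S$ is \textbf{Thurston norm-realizing} if $\chi_-(S)=\|\phi\|$ and no non-empty union of its components is zero in $\h_2(M,\bd M)$.
\end{dfn}

\begin{thm}[Contractibility of $\Sd_k(M,\phi)$ and $\Td(M,\phi)$]\label{thm:three}
The complexes $\Sd_k(M,\phi)$ for $k\ge\|\phi\|$, and the complex $\Td(M,\phi)$, are contractible.
\end{thm}

Let $\gamma$ be a circle or a properly embedded arc in a surface $S$. We say that $\gamma$ \textbf{cuts off} a disc $D\subset S$ if $\bd D$ is $\gamma$, or the union of $\gamma$ with an arc in $\bd S$. If $\gamma$ cuts off no disc, it is \textbf{essential}.

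The main point is that, when all intersections are essential, $\chi_-$ behaves linearly on average. This is a weighted form of Thurston's cut-and-paste argument \cite{Th}.

\begin{prop}[Average complexity of a level]\label{prop:average}
Let $S_0,\dots,S_m$ represent $\phi$. Suppose that $S_1,\dots,S_m$ are pairwise disjoint and transverse to $S_0$, and that for $i\geq1$ each component of $S_0\cap S_i$ is essential in both surfaces. Fix bicollars. If $\eps$ is small enough, then every convex combination $u=\sum_it_iu_{S_i}$ satisfies
\[\int_{\Sph^1}\chi_-\bigl(L(u,\theta)\bigr)\,d\theta=\sum_it_i\,\chi_-(S_i).\]
\end{prop}

\begin{proof}
There are only finitely many subfamilies, so we may omit the surfaces with $t_i=0$. Cut each remaining $S_i$ along its intersections with the others, and call the resulting components \textbf{patches}. For a patch $Q$, let $a(Q)$ be the number of cut arcs in its boundary, and put
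\[e(Q):=\chi(Q)-\tfrac12a(Q),\qquad e_-(Q):=\max\{0,-e(Q)\}.\]
If $e(Q)>0$, then $Q$ is a sphere, or a disc with $a(Q)\le1$. As the intersections are essential, such a patch has no cut curves at all.

Suppose a surface $F$ is assembled from copies of patches by gluing all their cut curves in pairs. The Euler characteristic of a component of $F$ is the sum of $e$ over its patches. A patch with $e>0$ is a component by itself. Therefore
\begin{equation}\label{eq:patches}
\chi_-(F)=\sum_Q(\text{number of copies of $Q$ in $F$})\cdot e_-(Q).
\end{equation}
This applies to $F=S_i$, and we now show that it applies to the regular levels of $u$.

Let $s_i$ be the collar coordinate of $S_i$ and $B_i$ its band. For $i\ge1$, the map $(s_0,s_i)$ is a submersion near $S_0\cap S_i$, and so is its restriction to $\bd M$. Hence for small $\eps$ the bands $B_i$ with $i\geq1$ are disjoint, and Ehresmann's theorem divides the union of all bands into blocks of two kinds.
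\begin{enumerate}
\item The components of $B_i\setminus\bigcup_{j\ne i}\{\eps<s_j<2\eps\}$ are products $Q\times[\eps,2\eps]$, one for each patch $Q$ of $S_i$, with last coordinate $s_i$. On such a block, $f_u=t_i\beta(s_i/\eps)+\text{const}$.
\item The components of $B_0\cap B_i$ are products $c\times[\eps,2\eps]^2$, one for each component $c$ of $S_0\cap S_i$, with last coordinates $(s_0,s_i)$. On such a block, $f_u=t_0\beta(s_0/\eps)+t_i\beta(s_i/\eps)+\text{const}$.
\end{enumerate}
The form $df_u$ vanishes outside the blocks, and also over the four corners of each square $[\eps,2\eps]^2$. A regular level $L(u,\theta)$ avoids these sets.

The level meets the block $Q\times[\eps,2\eps]$ in some number $m_Q(\theta)$ of slices $Q\times\{s\}$. On a block of the second kind, $f_u$ lifts to a sum of a strictly increasing function of $s_0$ and one of $s_i$. The level therefore meets that block in strips $c\times A$, where $A$ is an arc crossing the square from one side to another. These strips join the cut curves of the slices in pairs. So \eqref{eq:patches} gives
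\[\chi_-\bigl(L(u,\theta)\bigr)=\sum_Qm_Q(\theta)\,e_-(Q).\]

If $Q$ is a patch of $S_i$, then $f_u$ increases strictly, by a total of $t_i$, across its block. Thus $\int m_Q(\theta)\,d\theta=t_i$. Integrating, and using \eqref{eq:patches} for the $S_i$, yields the formula.
\end{proof}

To make intersections essential we use surgery along discs. Consider an embedded disc $D\subset M$ meeting a surface $S$ transversely and exactly in a curve $\gamma$. We require that either $\gamma=\bd D$, or $\gamma$ is an arc of $\bd D$ whose complementary arc is $D\cap\bd M$. \textbf{Surgery} along $D$ replaces a neighbourhood of $\gamma$ in $S$ by two parallel copies of $D$, and it preserves the homology class. We call $S$ \textbf{incompressible} if there is no such disc with $\gamma$ essential in $S$. As in \cite{HQ}, this includes boundary-incompressibility.

\begin{lem}[Effect of surgery]\label{lem:surgery}
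Surgery along a disc does not increase $\chi_-$. Moreover, $\phi$ has an incompressible representative $T$ with $\chi_-(T)=\|\phi\|$.
\end{lem}

\begin{proof}
If $\gamma$ is inessential, then up to diffeomorphism the surgery just adds a sphere or a disc. Suppose $\gamma$ is essential, so that the component $C$ containing it has $\chi(C)\le0$. If $C$ is a torus or an annulus, it is replaced by spheres and discs. If $\chi(C)<0$, no sphere is created. In that case a circle raises $\chi$ by $2$ and creates at most one disc, while an arc raises $\chi$ by $1$ and creates no disc. Either way, $\chi_-$ drops.

It follows that, among representatives with $\chi_-=\|\phi\|$, one with the fewest torus and annulus components is incompressible.
\end{proof}

The next lemma treats all vertices of a labelling together. Ordering surgeries along a fixed submanifold is in the spirit of Hatcher's flow argument \cite{Ha91}.

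\begin{lem}[Making all intersections essential]\label{lem:essential}
Let $g\colon P\to\Sd_k(M,\phi)$ be a labelling whose surfaces $S_v$ are transverse to an incompressible surface $T$. Then $g$ is homotopic in $\Sd_k(M,\phi)$ to another such labelling, in which every component of every $S_v\cap T$ is essential in both $S_v$ and $T$.
\end{lem}

\begin{proof}
Consider all discs in $T$ cut off by a component of some $S_v\cap T$. If there are any, choose one, $D$, that is minimal under inclusion. Say it is cut off by $\gamma\subseteq S_v\cap T$. A component of any $S_w\cap T$ that meets $D$ and misses $\gamma$ lies in $D$, and cuts off a smaller disc. Hence $D\cap S_v=\gamma$, and $D\cap S_w=\emptyset$ for every $w$ adjacent to $v$.

Push $S_v$ slightly off itself, to the side on which $D$ leaves it. The pushed copy of $\gamma$ cuts off a disc $D'\subset D$ disjoint from $S_v$. Perform surgery on the pushed surface along $D'$, placing the two copies of $D'$ on the two sides of $T$.

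The result $S_v'$ is disjoint from $S_v$ and lies in an arbitrarily small neighbourhood of $S_v\cup D$. So it is also disjoint from $S_w$ for all $w$ adjacent to $v$. By Lemma~\ref{lem:surgery} we have $\chi_-(S_v')\le k$. Thus $g(\sigma)\cup\{S_v'\}$ is a simplex of $\Sd_k(M,\phi)$ for every simplex $\sigma\ni v$, and replacing $S_v$ by $S_v'$ changes $g$ by a homotopy.

The surface $S_v'$ is transverse to $T$ and meets it in one component fewer than $S_v$ does. After finitely many steps, all intersections are therefore essential in $T$. If one of them were inessential in $S_v$, then a minimal disc cut off in $S_v$ by a component of $S_v\cap T$ would contradict incompressibility of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $T$ be as in Lemma~\ref{lem:surgery}. It is a vertex of $\Sd_k(M,\phi)$. Given a finite subcomplex $P$, isotope $T$ to be transverse to each vertex of $P$. By Lemma~\ref{lem:essential}, the inclusion of $P$ is homotopic to a labelling whose surfaces meet $T$ essentially.

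Extend a standard family for this labelling affinely over $CP$, sending the cone point to $u_T$. Take $\eps$ small enough for Proposition~\ref{prop:average} to hold on each simplex of $CP$, with $S_0=T$. For every $x\in|CP|$, the average of $\chi_-$ over the levels of $U(x)$ is then at most $k$. So some regular level has $\chi_-\le k$. Proposition~\ref{prop:criterion} provides a null-homotopy, and $\Sd_k(M,\phi)$ is contractible.

Deleting a maximal null-homologous union of components turns any vertex of $\Sd_{\|\phi\|}(M,\phi)$ into a Thurston norm-realizing surface. By Lemma~\ref{lem:discard}, $\Td(M,\phi)$ is contractible too.
\end{proof}

\section{Passing to isotopy classes}\label{sec:isotopy}

We return to arbitrary $n$ and first answer \cite[Question 6.10]{HQ}. The case $n=2$ is proved there by removing bigons. In general it is enough to follow the isotopy in small steps.

\begin{prop}[Connecting isotopic hypersurfaces]\label{prop:question}
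Any two isotopic hypersurfaces are joined by a finite sequence of hypersurfaces in their isotopy class, in which consecutive terms are disjoint.
\end{prop}

\begin{proof}
Let $(S_t)_{t\in[0,1]}$ be an isotopy. For each $r\in[0,1]$, let $R_r$ be a parallel copy of $S_r$ disjoint from $S_r$. By compactness, $R_r$ is disjoint from $S_t$ for all $t$ in an open neighbourhood $J_r$ of $r$. Choose $0=t_0<\dots<t_m=1$ so that each $[t_{i-1},t_i]$ lies in some $J_{r_i}$. Then
\[S_{t_0},\ R_{r_1},\ S_{t_1},\ R_{r_2},\ \dots,\ R_{r_m},\ S_{t_m}\]
is a sequence as required.
\end{proof}

\begin{cor}[Simple connectedness in all dimensions]\label{cor:simply}
The complex $\cS(M,\phi)$ is simply connected. So are the images in it of the complexes in Theorems \ref{thm:conn} and \ref{thm:three}.
\end{cor}

\begin{proof}
In each case we consider the image of a contractible complex $\Sd[\cV]$, with $\cV$ saturated, under the projection $\Sd(M,\phi)\to\cS(M,\phi)$. This image is connected. Given a closed edge path in it, lift each edge separately, and use Proposition~\ref{prop:question} to join the end of each lift to the start of the next. We obtain a loop in $\Sd[\cV]$ that projects to the given path with constant segments inserted. The loop is null-homotopic, and hence so is the path.
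\end{proof}

In low dimensions we can lift entire finite subcomplexes, which gives more.

\begin{thm}[Contractibility up to isotopy]\label{thm:lowdim}
If $n=2$, then $\cS(M,\phi)$ is contractible. If $n=3$ and $M$ is irreducible and boundary-irreducible, then $\cT(M,\phi)$ is contractible.
\end{thm}

Until the end of the proof, we assume $M$ is as in this theorem. Call a hypersurface \textbf{admissible} if $n=2$ and all its components are essential in $M$, or if $n=3$ and it is Thurston norm-realizing.

\begin{dfn}
Let $F$ be a compact connected $(n-1)$-manifold, and let $c$ be a compact codimension-$0$ submanifold of $\bd F$. Form $W$ from $F\times[0,1]$ by collapsing $\{x\}\times[0,1]$ to a point for each $x\in c$, and let $F_i$ be the image of $F\times\{i\}$. A \textbf{product region} between transverse hypersurfaces $S,S'$ is an embedded copy of $W$ in $M$ with
\[W\cap S=F_0,\qquad W\cap S'=F_1,\qquad\bd W\setminus(F_0\cup F_1)\subset\bd M.\]
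It is \textbf{pinched} if $c\ne\emptyset$.
\end{dfn}

We use two known results. The first is the bigon criterion \cite[Section 1.2]{FM}, in the form of \cite[Theorem 6.8]{HQ}. The second is \cite[Proposition 4.8]{Sa}, which builds on work of Waldhausen \cite{Wa}; we quote it from \cite[Proposition 4.2 and Remark 4.4]{Ba}.

\begin{thm}[Bigons and product regions]\label{thm:known}
Let $S,S'$ be transverse hypersurfaces that intersect, but can be made disjoint by an isotopy.
\begin{enumerate}
\item If $S,S'$ are connected curves in a surface, then they form a bigon or a half-bigon. That is, some disc is bounded by an arc of $S$, an arc of $S'$, and possibly an arc of $\bd M$.
\item If $S,S'$ are incompressible and boundary-incompressible surfaces, possibly disconnected, in a boundary-irreducible Haken $3$-manifold, then there is a product region between them.
\end{enumerate}
\end{thm}

\begin{lem}[Pinched product regions]\label{lem:pinched}
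If transverse admissible hypersurfaces $S,S'$ intersect but can be made disjoint by an isotopy, then there is a pinched product region between them.
\end{lem}

\begin{proof}
For $n=2$, take a bigon or half-bigon $W$ that is minimal under inclusion among those formed by a component of $S$ and one of $S'$. No whole component of $S$ or $S'$ lies in $W$, since all are essential. An arc of $S$ running through the interior of $W$ would thus have an end on the side in $S'$, and would cut off a smaller bigon or half-bigon. The same holds with $S$ and $S'$ interchanged. So $W$ is a pinched product region.

For $n=3$, let $\hat S$ be the union of the components of $S$ that meet $S'$, and define $\hat S'$ symmetrically. These surfaces are incompressible and boundary-incompressible \cite[Lemmas 4.2 and 4.4]{HQ}. Apply Theorem~\ref{thm:known} in a component of $M$ where they meet, to get a product region $W$ between them. It is pinched, as otherwise $F_0$ would be a component of $\hat S$ missing $\hat S'$.

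Any other component of $S$ or $S'$ misses $F_0\cup F_1$, so it is either disjoint from $W$ or contained in it. In the second case its class comes from
\[\h_2(W,W\cap\bd M)\cong\h_2\bigl(F,\overline{\bd F\setminus c}\bigr),\]
which vanishes because $F$ is connected and $c\ne\emptyset$. Admissible surfaces have no null-homologous components, so this case does not occur. Hence $W$ is a product region between $S$ and $S'$.
\end{proof}

Statements like the following are commonly obtained from geodesics or least area surfaces \cite{FHS}; compare also \cite[Lemma 3.5]{PS}. We give a direct argument that covers disconnected hypersurfaces with boundary.

\begin{lem}[Simultaneous disjointness]\label{lem:simultaneous}
Admissible hypersurfaces $S_1,\dots,S_m$ can be isotoped individually so that any two of them that can be made disjoint by an isotopy are disjoint.
\end{lem}

\begin{proof}
Isotope the $S_i$ into general position, that is, to a transverse family in the sense of \cite[Definition 2.1 and Proposition 2.2]{HQ}. Among all such positions choose one with the fewest triple points. Subject to that, minimize the number of components of the double locus $\bigcup_{i<j}S_i\cap S_j$.

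Suppose $S_i$ and $S_j$ intersect but can be made disjoint. Let $W$ be a pinched product region between them. Its pinch locus $c$ is a non-empty union of components of $S_i\cap S_j$. Exchange the two faces of $W$, by setting
\[S_i':=(S_i\setminus F_0)\cup F_1,\qquad S_j':=(S_j\setminus F_1)\cup F_0.\]
Choose a thin tubular neighbourhood $c\times D^2$ in which $S_i$ and $S_j$ correspond to the two coordinate axes, and the other hypersurfaces appear only as fibres $\{x\}\times D^2$. There, $S_i'$ and $S_j'$ bound opposite quadrants, so rounding their corners makes them disjoint near $c$. Pushing across $W$ gives isotopies from $S_i$ to $S_i'$ and from $S_j$ to $S_j'$, and we orient the new hypersurfaces accordingly.

The new family is again in general position, and outside $c\times D^2$ its union is unchanged. The triple points on $c$ have disappeared, and none have been created. If there were no triple points on $c$, then the double locus has simply lost the components in $c$. Both cases contradict minimality.
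\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdim}]
Both complexes are non-empty. Let $n=3$ and let $P$ be a finite subcomplex of $\cT(M,\phi)$. Lemma~\ref{lem:simultaneous} gives representatives of its vertices that form a labelling. The inclusion of $P$ thus factors through $\Td(M,\phi)$, which is contractible by Theorem~\ref{thm:three}.

Let $n=2$ and let $P$ be a finite subcomplex of $\cS(M,\phi)$. By Lemma~\ref{lem:simultaneous} and isotopy extension, its vertices have representatives $S_v$ whose essential parts are disjoint for adjacent vertices.

The inessential components of $S_v$ lie in a disjoint union of discs missing the essential ones, where each disc is disjoint from $\bd M$ or meets it in an arc. Indeed, in a sphere or disc component of $M$ we can take the complement of a small disc or half-disc missing $S_v$. Elsewhere we can slightly enlarge the outermost discs cut off by $S_v$.

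In each of these discs pick a point, lying on $\bd M$ if the disc meets $\bd M$. Do this for all $v$, choosing the points distinct and off all essential components. Shrinking each disc towards its point isotopes the $S_v$ to a labelling of $P$. So the inclusion of $P$ factors through $\Sd(M,\phi)$, and Theorem~\ref{thm:main} applies.
\end{proof}

We have no analogue of Lemma~\ref{lem:simultaneous} for compressible surfaces or in higher dimensions, and we leave the following open.

\begin{quest}
Is $\cS(M,\phi)$ contractible when $n\ge3$?
\end{quest}

\section{Finite symmetry groups}\label{sec:sym}

Przytycki and Schultens showed that finite groups of symmetries have contractible fixed-point sets in the Kakimizu complex \cite{PS}. Since functions can be averaged over a group, our method gives a counterpart in every dimension.

\begin{thm}[Contractibility of fixed-point sets]
Let $M$ be connected, and let $G$ be a finite group of orientation-preserving diffeomorphisms of $M$ fixing $\phi$. Then the fixed-point set of $G$ in $|\Sd(M,\phi)|$ is non-empty and contractible.
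\end{thm}

\begin{proof}
A point is fixed exactly when its barycentric coordinates are constant on orbits. The fixed-point set is therefore the realization of a simplicial complex $\mathcal F$. Its vertices are those $G$-orbits of hypersurfaces that are simplices of $\Sd(M,\phi)$, and a set of orbits is a simplex if its union is one.

The $G$-average of $df_0$ is cohomologous to $df_0$, so we may choose $f_0$ with $df_0$ invariant. As $M$ is connected, there is then a homomorphism $\rho\colon G\to\Sph^1$ with $f_0\circ h=f_0+\rho(h)$ for all $h\in G$. For invariant $u$ and regular $\theta$, it follows that
\[h\bigl(L(u,\theta)\bigr)=L(u,\theta+\rho(h)).\]
So the orbit of $L(u,\theta)$ is a vertex of $\mathcal F$. In particular, $\mathcal F$ is non-empty.

Let $P$ be a finite subcomplex of $\mathcal F$. For each vertex $v$, choose a step function for one member of $v$, whose band misses all members of $v$ and of its neighbours in $P$. Let $u_v$ be its $G$-average. The union of those members is $G$-invariant, so $df_{u_v}$ vanishes at all its points. Extend $v\mapsto u_v$ affinely over $CP$, sending the cone point to $0$. This family consists of invariant functions, and it satisfies \eqref{eq:crit} with $S_v$ replaced by the union of the members of $v$.

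Now follow the proof of Proposition~\ref{prop:criterion}. Choose the points $\theta_{j,d}$ in distinct cosets of the finite group $\rho(G)$, and let $\delta$ be the least distance between these cosets. Define $\Lambda(x)$ to be the orbit of $L(U(x),\theta_x)$. The two disjointness arguments in that proof apply to every member of these orbits. Hence $\Lambda$ maps a subdivision of $CP$ simplicially to $\mathcal F$, and its restriction to $|P|$ is homotopic to the inclusion.
\end{proof}

\end{document}
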